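\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.4in, bottom=1.4in, left=1.25in, right=1.25in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\const}[1]{\mathbb{F}_{p,#1}}
\newcommand{\pD}{{}^{p}\!D}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}\def\cM{\mathcal{M}}
\def\bbA{\mathbb{A}}\def\bbG{\mathbb{G}}\def\bbP{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
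\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\title[Mod $p$ constant term functors]{Mod $p$ constant term functors
via $\bbP^1$-fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cass and P\'epin proved that taking the constant term along a parabolic subgroup is an exact faithful tensor functor on equivariant perverse $\Fp$-sheaves on the affine Grassmannian in characteristic $p$. We give a short proof of their theorem. Perversity comes from a count of Betti numbers along $\bbP^1$-fibrations, which replaces the study of attractors on resolutions of singularities. The tensor structure comes from extending one morphism across the diagonal of the Beilinson-Drinfeld Grassmannian, and no constant term is ever computed in a family.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

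\subsection{Constant terms in the geometric Satake equivalence}
The Satake transform maps the spherical Hecke algebra of a reductive group to that of a Levi subgroup, by integration over a unipotent radical. It has a counterpart for sheaves. Let $G$ be a connected reductive group over an algebraically closed field $k$. Choose a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and write $L\supset T$ for the Levi factor of $P$. The three affine Grassmannians form a correspondence
$$
\xymatrix{
&\Gr_P \ar[dl]_q \ar[dr]^h & \\
\Gr_L & & \Gr_G.
}
$$
Let $2\rho$ and $2\rho_L$ be the sums of the positive roots of $G$ and $L$. Let $\deg_P$ be the locally constant function on $\Gr_L$ equal to $2(\rho-\rho_L)(\nu)$ at the point $t^\nu$ attached to a cocharacter $\nu$ of $T$.

\begin{defn}
The \emph{constant term} of a complex $\cF$ on $\Gr_G$ is
$$
\CT_L^G(\cF):=(Rq_!\,h^*\cF)[\deg_P].
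$$
\end{defn}

For $\overline{\mathbb{Q}}_\ell$-coefficients with $\ell$ invertible in $k$, this is a tensor functor on equivariant perverse sheaves, and it corresponds to restriction to the dual Levi subgroup, cf. \cite{MV07} and \cite[\S 1.15]{BR18}. The usual proof rests on Braden's theorem \cite{Br03}.

\subsection{The case of $\Fp$-coefficients}
Assume from now on that $k$ has characteristic $p>0$. Cass \cite{Cas22} constructed a symmetric monoidal category $(P_{L^+G}(\Gr_G,\Fp),*)$ of equivariant perverse $\Fp$-sheaves, with fiber functor $H=\bigoplus_n R^n\Gamma$. Braden's theorem is false for these coefficients \cite[App. A]{CP24}. Cass and P\'epin nevertheless obtained the following result \cite[1.2]{CP24}, and our purpose is to reprove it, for all $G$, $L$ and $p$.

\begin{thm}\label{main}
Taking constant terms defines an exact faithful tensor functor
$$
\xymatrix{
\CT_L^G\colon (P_{L^+G}(\Gr_G,\Fp),*)\ar[r] & (P_{L^+L}(\Gr_L,\Fp),*).
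}
$$
Moreover $H\cong H^L\circ\CT_L^G$ as tensor functors.
\end{thm}

On the way we recover their formula \cite[1.3]{CP24} for the constant terms of the simple objects $\IC_\lambda$. Here $w_0$ and $w_0^L$ are the longest elements of the Weyl groups of $G$ and $L$.

\begin{thm}\label{simple}
If $\lambda$ is a dominant cocharacter, then
$$
\CT_L^G(\IC_\lambda)\cong \IC^L_{w_0^Lw_0(\lambda)}.
$$
\end{thm}

\subsection{Relation to earlier proofs}
The proof in \cite{CP24} has two main parts. In the first \cite[\S\S 2--3]{CP24}, the cohomology of the Mirkovi\'c-Vilonen cycles is computed on a Demazure resolution. This uses the structure theorem of Bia\l{}ynicki-Birula for smooth $\bbG_m$-varieties, Drinfeld's theory of attractors, and the rationality of the singularities of normalized Schubert varieties. Cass and Xu \cite{CX25} extended the computation to all parahoric levels and to mixed characteristic, again by studying attractors on Demazure resolutions. They work with constant sheaves and Hecke algebras, and not with the tensor category of perverse sheaves.

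In the second part \cite[\S\S 6.4--6.6]{CP24}, the constant term functor is spread out over the square of a curve, and its value on a fusion product is shown to be an intermediate extension. This is done by an explicit computation on global Schubert varieties, which involves their $F$-rationality and a passage to $z$-extensions.

We replace both parts, and use no result of \cite{CP24} or \cite{CX25}. Like \cite{CP24}, we take from \cite{Cas22} the construction of the tensor category, together with its simple objects and its fiber functor. These statements are listed in \ref{recallperv} and \ref{recallfusion}, and none of them involves a Levi subgroup. The classical facts about orbits that we need are listed in \ref{recallflag} and \ref{restriction}.

\subsection{Proof strategy for the constant terms of simple objects}
Let $b(\cF)$ be the sum of the compactly supported Betti numbers of a complex $\cF$ over all semi-infinite orbits. The constant sheaf on a Schubert variety is obtained from a skyscraper sheaf by pushing forward and pulling back along projections between affine flag varieties. Because $R\Gamma_c(\bbA^1,\Fp)=0$, these operations do not increase $b$. Hence $b(\IC_\lambda)\leq 1$. One Mirkovi\'c-Vilonen cycle is a point and already contributes $1$, so the others contribute nothing. This is Theorem \ref{simple} for $L=T$, and the general case follows by comparing the results for $G$ and for $L$.

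The use of the vanishing on $\bbA^1$, after lifting to the affine flag variety, is an idea of \cite{CP24}. Our recursion (\ref{recursion}) is a single step of the Demazure construction, and an instance of the convolution formula of \cite{CX25}. Lemma \ref{lines} is the folding rule behind the galleries of \cite{GL05} and \cite{PRS09}. Testing an equivariant complex on an extremal orbit, as we do in \ref{vanishing}, is a familiar device, cf. \cite[\S VI.4]{FS21}. What we add is the invariant $b$, which makes it unnecessary to describe the cycles or their preimages in a resolution.

\subsection{Proof strategy for the tensor structure}
The same computation shows that $\CT_L^G(\cF)$ is the top perverse cohomology sheaf of the shifted restriction of $\cF$ to $\Gr_L$. For $L=T$ this is \cite[4.3.3]{CP24}, and it is applied to the tensor structure in \cite[5.4.2]{CP24}; that proof is the closest precursor of ours. For general $L$ the description is stated in \cite[6.2.6]{CP24}, where it is neither proved nor used.

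From this description we get a morphism, away from the diagonal, from the restriction of a fusion product for $G$ to a fusion product for $L$. The target is an intermediate extension by definition, so a bound on the stalks of the source suffices to extend the morphism across the diagonal. Invertibility and all the coherence conditions can then be read off from the fiber functors, in the usual Tannakian manner.

\subsection{Outline}
Section \ref{secMV} contains the count of Betti numbers. In Section \ref{secCT} we deduce Theorem \ref{simple}, exactness and faithfulness. The tensor structure is constructed in Section \ref{secconv}.

\bigskip

\textbf{Notation.}
We write $E=k(\!(t)\!)$, and $U$ for the unipotent radical of $B$. The cocharacter lattice $X_*(T)$ carries the dominance order $\leq$, and $X_*(T)^+$ is its dominant cone. For $\lambda\in X_*(T)^+$, the $L^+G$-orbit $\Gr_G^\lambda$ of $t^\lambda$ has dimension $2\rho(\lambda)$ and closure $\Gr_G^{\leq\lambda}$. An index $L$ marks the analogous objects for $L$, and we abbreviate $\CT_L^G$ to $\CT$. Tensor functor means symmetric monoidal functor.

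Subvarieties are reduced and of finite type, but may be reducible. For an ind-scheme $Y$, the objects of $D_c^b(Y,\Fp)$ are supported on closed subvarieties; such an object is zero if its stalks at $k$-points are. If $Z\subset Y$ is a locally closed subvariety, $\const{Z}$ is its constant sheaf extended by zero. We use proper base change and the K\"unneth formula for cohomology with compact support, which hold for all torsion coefficients.

\section{$\Fp$-cohomology along the semi-infinite orbits}\label{secMV}
\numberwithin{defn}{subsection}

\subsection{The projective line}
The Artin-Schreier sequence gives $R\Gamma(\bbP^1,\Fp)=\Fp$. Removing a point, we get
\begin{equation}\label{A1}
R\Gamma_c(\bbA^1,\Fp)=0.
\end{equation}
By the K\"unneth formula the same holds for $\bbA^d$ with $d>0$, so $R\Gamma(G/B,\Fp)=\Fp$ by the Bruhat decomposition. Consequently, if $g$ is a proper morphism each of whose reduced fibers over $k$-points is a point, $\bbP^1$ or $G/B$, then
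\begin{equation}\label{acyclic}
\cF\xrightarrow{\ \sim\ }Rg_*g^*\cF
\end{equation}
for every bounded constructible complex $\cF$ on the target.

\subsection{Recollections on affine flag varieties}\label{recallflag}
Let $I\subset L^+G$ be the preimage of $B$, and let $\Fl=LG/I$. The projection $\pi\colon\Fl\to\Gr_G$ has fibers $G/B$. Each simple affine reflection $s$ gives a projection $\pi_s\colon \Fl\to\Fl_s$ onto a partial affine flag variety. Its fibers are projective lines, which we call \emph{$s$-lines}. The \emph{semi-infinite orbits} in $\Fl$, $\Fl_s$ or $\Gr_G$ are the orbits of $U(E)$. In $\Gr_G$ they are the $S_\nu=U(E)t^\nu$ for $\nu\in X_*(T)$.

By the Bruhat and Iwasawa decompositions, the Iwahori-Weyl group $\widetilde W$ is a set of representatives both for the $I$-orbits and for the $U(E)$-orbits in $\Fl$. Write $\Fl^{\leq w}$ for the closure of the $I$-orbit of $w\in\widetilde W$. We need three classical facts.

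\begin{enumerate}
\item[(S1)] If $w$ has length $0$ then $\Fl^{\leq w}$ is a point. If $ws>w$ then $\Fl^{\leq ws}=\pi_s^{-1}(\pi_s(\Fl^{\leq w}))$. Each $\pi^{-1}(\Gr_G^{\leq\lambda})$ is one of the $\Fl^{\leq w}$.
\item[(S2)] A closed subvariety of $\Fl$, $\Fl_s$ or $\Gr_G$ has a finite filtration by closed subsets whose successive differences are its nonempty intersections with the semi-infinite orbits.
\item[(S3)] If $S_\nu$ meets $\Gr_G^{\leq\lambda}$ then $\nu\geq w_0(\lambda)$. Moreover $S_{w_0(\lambda)}\cap\Gr_G^{\leq\lambda}=\{t^{w_0(\lambda)}\}$.
\end{enumerate}

For (S1) see \cite[\S 8]{PR08}. For (S3), which goes back to \cite[4.4.4]{BT72}, see \cite[Th. 3.2]{MV07} and its proof, or \cite[\S 5.3]{Z17}. We recall the reason for (S2), cf. \cite{BB76}. The semi-infinite orbits are the fibers of the map $x\mapsto\lim_{z\to0}z\cdot x$, where $\bbG_m$ acts through a regular dominant cocharacter. Enlarge the subvariety to a finite union of Schubert varieties, embed it equivariantly in some $\bbP(M)$, and filter it by the subspaces $\bbP(M_{\geq n})$ of weights $\geq n$. On each successive difference the limit map is a linear projection with finite image, so its fibers are open and closed there.

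\begin{lem}\label{lines}
Let $J$ be $I(k)$ or $U(E)$. Every $s$-line meets exactly two $J$-orbits, one in a point and the other in the complementary affine line.
\end{lem}

\begin{proof}
After translating by $J$, the line passes through some $w\in\widetilde W$, and then also through $ws$. Let $\alpha$ be the simple affine root of $s$. As for $\SL_2$ acting on $\bbP^1$, each of the two affine root subgroups $U_{\pm w(\alpha)}$ fixes one of the points $w$, $ws$ and is transitive on the rest of the line. One of these two subgroups is contained in $J$, while $w$ and $ws$ lie in different $J$-orbits.
\end{proof}

\subsection{The total Betti number}

\begin{defn}
Let $Y$ be $\Fl$, $\Fl_s$ or $\Gr_G$. For $\cF\in D_c^b(Y,\Fp)$ set
$$
b(\cF):=\sum_S\sum_n\dim H^n_c(S,\cF),
$$
where $S$ runs through the semi-infinite orbits in $Y$.
\end{defn}

\begin{lem}\label{monotone}
\leavevmode
\begin{enumerate}
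\item[(i)] If $g$ is $\pi$ or $\pi_s$, and $\cF\in D_c^b(\Fl,\Fp)$, then $b(Rg_*\cF)\leq b(\cF)$.
\item[(ii)] If $\cF\in D_c^b(\Fl_s,\Fp)$, then $b(\pi_s^*\cF)=b(\cF)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $S$ be a semi-infinite orbit in the target. As $g$ is proper, $H^*_c(S,Rg_*\cF)=H^*_c(g^{-1}(S),\cF)$. By (S2) and the long exact sequences of cohomology with compact support, the dimension of this space is at most the sum of the $\dim H^*_c(S',\cF)$ over the orbits $S'\subset g^{-1}(S)$. Now sum over $S$.

(ii) Let $S\subset\Fl_s$ be a semi-infinite orbit. By \ref{lines}, $\pi_s^{-1}(S)$ consists of two orbits $S^0$ and $S^1$, whose fibers over $S$ are points and affine lines respectively. By (\ref{A1}) and proper base change along $S^1\to S$, we have $H^*_c(S^1,\pi_s^*\cF)=0$. Hence (S2) and (\ref{acyclic}) give
$$
H^*_c(S^0,\pi_s^*\cF)\cong H^*_c(\pi_s^{-1}(S),\pi_s^*\cF)\cong H^*_c(S,\cF),
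$$
and we sum over $S$ again.
\end{proof}

\subsection{Application to the MV-cycles}

\begin{thm}\label{MV}
Let $\lambda\in X_*(T)^+$ and $\nu\neq w_0(\lambda)$. Then
$R\Gamma_c(S_\nu\cap\Gr_G^{\leq\lambda},\Fp)=0$.
\end{thm}

\begin{proof}
Suppose that $ws>w$. Since $\Fl^{\leq w}$ is a closed union of $I$-orbits, \ref{lines} shows that each fiber of $\Fl^{\leq w}\to\pi_s(\Fl^{\leq w})$ is a point or a whole $s$-line. Thus $R\pi_{s*}\const{\Fl^{\leq w}}$ is the constant sheaf on $\pi_s(\Fl^{\leq w})$ by (\ref{acyclic}), and (S1) yields
\begin{equation}\label{recursion}
\const{\Fl^{\leq ws}}\cong\pi_s^*R\pi_{s*}\const{\Fl^{\leq w}}.
\end{equation}
The constant sheaf on a point has $b=1$. So $b(\const{\Fl^{\leq w}})\leq1$ for all $w$, by \ref{monotone} and induction on the length.

Now take $w$ with $\Fl^{\leq w}=\pi^{-1}(\Gr_G^{\leq\lambda})$. By (\ref{acyclic}) and \ref{monotone} (i),
$$
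\sum_{\nu\in X_*(T)}\dim H^*_c(S_\nu\cap\Gr_G^{\leq\lambda},\Fp)=b(R\pi_*\const{\Fl^{\leq w}})\leq 1.
$$
The term $\nu=w_0(\lambda)$ equals $1$ by (S3), so all other terms vanish.
\end{proof}

\section{The constant term of a perverse sheaf}\label{secCT}

\subsection{Recollections on perverse $\Fp$-sheaves}\label{recallperv}
Gabber's perverse $t$-structure is defined on bounded below complexes of $\Fp$-sheaves and restricts to $D_c^b$, cf. \cite[\S 2]{Cas22}. A constructible complex lies in $\pD^{\leq n}$ when its stalk at each scheme-theoretic point $x$ is concentrated in degrees $\leq n-\dim\overline{\{x\}}$. We use the following results \cite[1.1, 1.2, 1.5]{Cas22}, for $G$ and for $L$.

\begin{enumerate}
\item[(P1)] $P_{L^+G}(\Gr_G,\Fp)$ is a full subcategory of the perverse sheaves on $\Gr_G$, stable under subquotients. Its objects have finite length, and its simple objects are the $\IC_\lambda=\const{\Gr_G^{\leq\lambda}}[2\rho(\lambda)]$ for $\lambda\in X_*(T)^+$.
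\item[(P2)] $H\colon P_{L^+G}(\Gr_G,\Fp)\to\Vect_{\Fp}$ is an exact faithful tensor functor, and $H(\IC_\lambda)$ is the line spanned by $1\in H^0(\Gr_G^{\leq\lambda},\Fp)$.
\end{enumerate}

\subsection{The restriction to $\Gr_L$}\label{restriction}
The following geometry is standard, cf. \cite[\S 1.15.1]{BR18}. The map $h$ is bijective, and it is an immersion on each connected component of $\Gr_P$. The inclusion $L\subset P$ gives a section $e$ of $q$, and $\iota:=h\circ e\colon\Gr_L\to\Gr_G$ is a closed immersion. All these maps are $L^+L$-equivariant. Since $U$ is the preimage of $U\cap L$ under $P\to L$, we have $q^{-1}(S^L_\nu)=h^{-1}(S_\nu)$ and $S_\nu\cap\Gr_L=S_\nu^L$. So by proper base change, for $\cF\in D_c^b(\Gr_G,\Fp)$,
\begin{equation}\label{transitive}
R\Gamma_c(S^L_\nu,\CT(\cF))\cong R\Gamma_c(S_\nu,\cF)[2(\rho-\rho_L)(\nu)].
\end{equation}

Let $u$ be the inclusion of the open complement of $e(\Gr_L)$ in $\Gr_P$. Define triangulated functors $D_c^b(\Gr_G,\Fp)\to D_c^b(\Gr_L,\Fp)$ by
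$$
\Res(\cF):=\iota^*\cF[\deg_P],\qquad N(\cF):=(Rq_!\,u_!\,u^*h^*\cF)[\deg_P+1].
$$
The decomposition of $\Gr_P$ given by $e$ and $u$ yields a functorial exact triangle
\begin{equation}\label{triangle}
\xymatrix{
\CT(\cF)\ar[r]^{a_\cF} & \Res(\cF)\ar[r] & N(\cF)\ar[r]^<<<<{+1} &.
}
\end{equation}
As $h$ is injective, $N(\cF)=0$ if $\cF$ is supported on $\Gr_L$.

\subsection{Perversity and exactness}
For $\lambda\in X_*(T)^+$ put
$$
\lambda':=w_0^Lw_0(\lambda),\qquad Z:=\Gr_L^{\leq\lambda'},\qquad V:=\Gr_G^{\leq\lambda}\setminus Z.
$$
Then $Z$ is the closure of the $L^+L$-orbit of $t^{w_0(\lambda)}$. In particular $Z\subset\Gr_G^{\leq\lambda}$, and $V$ is $L^+L$-stable.

\begin{lem}\label{vanishing}
We have $\CT(\const{V})=0$.
\end{lem}

\begin{proof}
First, $R\Gamma_c(S_\nu\cap V,\Fp)=0$ for every $\nu$. Indeed, if $\nu=w_0(\lambda)=w_0^L(\lambda')$ then $S_\nu\cap V$ is empty by (S3). For any other $\nu$, both $S_\nu\cap\Gr_G^{\leq\lambda}$ and its closed subset $S_\nu\cap Z=S_\nu^L\cap Z$ have zero cohomology with compact support, by \ref{MV} for $G$ and for $L$. It follows from (\ref{transitive}) that $R\Gamma_c(S^L_\nu,\CT(\const{V}))=0$ for every $\nu$.

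Let $\Sigma$ be the set of $k$-points of $\Gr_L$ where $\CT(\const{V})$ has a nonzero stalk. Up to shift, the stalk at $y$ is $R\Gamma_c(q^{-1}(y)\cap h^{-1}(V),\Fp)$, so $\Sigma$ is a finite union of $L^+L$-orbits. Suppose that it is nonempty, and choose $\Gr_L^\mu\subset\Sigma$ such that $\nu:=w_0^L(\mu)$ is minimal for $\leq_L$. By (S3) for $L$ we have $S^L_\nu\cap\Sigma=\{t^\nu\}$. Then $R\Gamma_c(S^L_\nu,\CT(\const{V}))$ is the nonzero stalk at $t^\nu$, a contradiction.
\end{proof}

\begin{thm}\label{perverse}
We have $\CT(\IC_\lambda)\cong\IC^L_{\lambda'}$. For every $\cF\in P_{L^+G}(\Gr_G,\Fp)$,
$$
\CT(\cF)\in P_{L^+L}(\Gr_L,\Fp)\qquad\textrm{and}\qquad N(\cF)\in\pD^{\leq-2}.
$$
\end{thm}

\begin{proof}
Let $d=2\rho(\lambda)$, and consider the exact triangle $\const{V}[d]\to\IC_\lambda\to\const{Z}[d]$. The functor $\CT$ kills the first term by \ref{vanishing}, and $N$ kills the third. Together with (\ref{triangle}) this gives
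\begin{align*}
\CT(\IC_\lambda)&\cong\CT(\const{Z}[d])\cong\Res(\const{Z}[d]),\\
N(\IC_\lambda)&\cong N(\const{V}[d])\cong\Res(\const{V}[d]).
\end{align*}
It remains to compute the shifts. On an orbit $\Gr_L^\mu\subset\Gr_G^{\leq\lambda}$, with $\nu:=w_0^L(\mu)$, we have
$$
d+\deg_P=-2\rho(w_0(\lambda))+2\rho(\nu)-2\rho_L(\nu)=\dim\Gr_L^\mu+2\rho(\nu-w_0(\lambda)).
$$
For $\mu=\lambda'$ the last term is $0$, so $\Res(\const{Z}[d])=\IC^L_{\lambda'}$. For $\Gr_L^\mu\subset V$ we have $\nu>w_0(\lambda)$ by (S3), so the last term is at least $2$. Thus $\Res(\const{V}[d])\in\pD^{\leq-2}$.

By (P1) and induction on the length, $\CT(\cF)$ is perverse and $N(\cF)\in\pD^{\leq-2}$ for all $\cF$. Finally $h$ and $q$ are $L^+L$-equivariant, so proper base change carries the equivariance of $\cF$ over to $\CT(\cF)$.
\end{proof}

This proves Theorem \ref{simple}. It also shows that $\CT$ is exact on $P_{L^+G}(\Gr_G,\Fp)$, since it is a triangulated functor taking perverse values there.

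\begin{cor}\label{retraction}
Let $\cF\in P_{L^+G}(\Gr_G,\Fp)$. Then $\Res(\cF)\in\pD^{\leq0}$, and $a_\cF$ has a unique retraction
$$
\xymatrix{r_\cF\colon\Res(\cF)\ar[r] & \CT(\cF).}
$$
It is natural in $\cF$, and every morphism from $\Res(\cF)$ to a perverse sheaf factors through it.
\end{cor}

\begin{proof}
The first claim follows from (\ref{triangle}) and \ref{perverse}. If $\cG$ is perverse, then $\Hom(N(\cF),\cG)$ and $\Hom(N(\cF)[-1],\cG)$ vanish. So composition with $a_\cF$ is a bijection $\Hom(\Res(\cF),\cG)\to\Hom(\CT(\cF),\cG)$, and the other claims follow.
\end{proof}

\subsection{Relation to the fiber functors}
For $\cF\in P_{L^+G}(\Gr_G,\Fp)$, define a natural map of ungraded vector spaces
$$
\gamma_\cF\colon H(\cF)\xrightarrow{\ \iota^*\ }H^*(\Gr_L,\Res(\cF))\xrightarrow{\ r_\cF\ }H^L(\CT(\cF)).
$$

\begin{prop}\label{gamma}
The map $\gamma_\cF$ is an isomorphism. In particular $\CT$ is faithful.
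\end{prop}

\begin{proof}
Both $H$ and $H^L\circ\CT$ are exact, so we may assume that $\cF=\IC_\lambda$. The isomorphism $\CT(\IC_\lambda)\cong\IC^L_{\lambda'}$ of \ref{perverse} is $a_\cF$ followed by the restriction of constant sheaves from $\Gr_L\cap\Gr_G^{\leq\lambda}$ to $Z$. By uniqueness, it identifies $r_\cF$ with this restriction. So $\gamma_\cF$ sends $1$ to $1$, and we conclude by (P2).
\end{proof}

\section{The tensor structure}\label{secconv}

\subsection{Recollections on fusion}\label{recallfusion}
Let $X=\bbA^1$, let $\Delta\subset X^2$ be the diagonal, and let $f\colon\Gr_{G,X^2}\to X^2$ be the Beilinson-Drinfeld Grassmannian, cf. \cite[\S 3.1]{Z17}. It is ind-projective over $X^2$, and it is the union of an open and a closed part, functorially in $G$:
$$
\xymatrix{
\Gr_G\times\Gr_G\times(X^2\setminus\Delta)\ar[r]^-{j} & \Gr_{G,X^2} & \Gr_G\times\Delta.\ar[l]_-{i}
}
$$
We keep the letters $f$, $i$, $j$ for the group $L$. For $\cF_1,\cF_2\in P_{L^+G}(\Gr_G,\Fp)$, we normalize the \emph{fusion product} as
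$$
\cF_1\circledast\cF_2:=j_{!*}(\cF_1\boxtimes\cF_2\boxtimes\Fp[2])[-2].
$$
The tensor structure in (P2) is constructed in \cite[7.8--7.12]{Cas22} by means of the next two statements.

\begin{enumerate}
\item[(F1)] There is a canonical isomorphism $i^*(\cF_1\circledast\cF_2)\cong(\cF_1*\cF_2)\boxtimes\Fp$.
\item[(F2)] The sheaf $\cH(\cF_1,\cF_2):=\bigoplus_nR^nf_*(\cF_1\circledast\cF_2)$ on $X^2$ is constant. Its stalks at $(0,0)$ and $(0,1)$ are computed by (F1) and by the K\"unneth formula, and their identification
$$
\kappa\colon H(\cF_1*\cF_2)\xrightarrow{\ \sim\ }H(\cF_1)\otimes H(\cF_2)
$$
is the tensor structure of $H$.
\end{enumerate}

Other conventions for shifts change the K\"unneth isomorphism by signs depending on the parities of the degrees. The proof below allows for such signs. Lastly, the costalk condition satisfied by any intermediate extension \cite[2.7]{Cas22} reads, with our normalization,
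\begin{equation}\label{costalk}
Ri^!(\cF_1\circledast\cF_2)\in\pD^{\geq3}.
\end{equation}

\subsection{The key morphism}

\begin{prop}\label{key}
For $\cF_1,\cF_2\in P_{L^+G}(\Gr_G,\Fp)$ there is a morphism
$$
\theta\colon\CT(\cF_1*\cF_2)\longrightarrow\CT(\cF_1)*\CT(\cF_2)
$$
such that
\begin{equation}\label{square}
\kappa^L\circ H^L(\theta)\circ\gamma_{\cF_1*\cF_2}=(\gamma_{\cF_1}\otimes\gamma_{\cF_2})\circ\kappa.
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde\iota\colon\Gr_{L,X^2}\to\Gr_{G,X^2}$ be the closed immersion induced by $L\subset G$. The character $2(\rho-\rho_L)$ of $L$ gives a map $\Gr_{L,X^2}\to\Gr_{\bbG_m,X^2}$. Taking the total degree, we get a locally constant function $\delta$ on $\Gr_{L,X^2}$, equal to $\deg_P$ over $\Delta$ and to the sum of $\deg_P$ on the two factors elsewhere. Set $\cG_m:=\CT(\cF_m)$ for $m=1,2$, and
$$
\cK:=\tilde\iota^{\,*}(\cF_1\circledast\cF_2)[\delta],\qquad \cM:=\cG_1\circledast\cG_2.
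$$

\emph{Away from the diagonal.} We have $j^*\cK\cong\Res(\cF_1)\boxtimes\Res(\cF_2)\boxtimes\Fp$, whence a morphism
$$
\varphi^\circ:=r_{\cF_1}\boxtimes r_{\cF_2}\boxtimes\id\colon j^*\cK\longrightarrow j^*\cM.
$$
On the cohomology of the fibers over $(0,1)$, pullback along $\tilde\iota$ followed by $\varphi^\circ$ induces $\gamma_{\cF_1}\otimes\gamma_{\cF_2}$, up to Koszul signs. These depend only on the parities of the cohomological degrees and of $\deg_P$ on the two factors. Now the orbits in a given connected component of $\Gr_L$ all have dimensions of the same parity. By (P1) and (P2), the cohomology of $\cG_m$ on that component lives in degrees of this parity. So there is a single sign for each connected component of $\Gr_L\times\Gr_L$. We multiply $\varphi^\circ$ by it, and the induced map becomes exactly $\gamma_{\cF_1}\otimes\gamma_{\cF_2}$.

\emph{Across the diagonal.} The triangle $j_!j^*\cK\to\cK\to i_*i^*\cK$ gives an exact sequence
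$$
\Hom(\cK,\cM)\longrightarrow\Hom(j^*\cK,j^*\cM)\longrightarrow\Hom(i^*\cK,Ri^!\cM[1]).
$$
By (F1) we have $i^*\cK\cong\Res(\cF_1*\cF_2)\boxtimes\Fp$. This lies in $\pD^{\leq1}$ by \ref{retraction}, because $\dim\Delta=1$. On the other hand $Ri^!\cM[1]\in\pD^{\geq2}$, by (\ref{costalk}) for $L$. So the last group vanishes, and $\varphi^\circ$ extends to a morphism $\varphi\colon\cK\to\cM$.

\emph{On the diagonal.} By (F1) for $G$ and $L$, the restriction of $\varphi$ to the fiber over $(0,0)$ is a morphism $\Res(\cF_1*\cF_2)\to\cG_1*\cG_2$. Its target is perverse, so by \ref{retraction} it has the form $\theta\circ r_{\cF_1*\cF_2}$. This defines $\theta$. Finally, consider the morphism of sheaves on $X^2$
$$
\cH(\cF_1,\cF_2)\xrightarrow{\ \tilde\iota^{\,*}\ }\bigoplus_nR^nf_*\cK\xrightarrow{\ \varphi\ }\cH^L(\cG_1,\cG_2).
$$
By proper base change its stalk at $(0,0)$ is $H^L(\theta)\circ\gamma_{\cF_1*\cF_2}$, and its stalk at $(0,1)$ is $\gamma_{\cF_1}\otimes\gamma_{\cF_2}$. Its source and target are constant by (F2), and $X^2$ is connected. Hence the two stalks correspond under $\kappa$ and $\kappa^L$, which is (\ref{square}).
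\end{proof}

\subsection{Compatibility with the constraints}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{perverse} and \ref{gamma}, $\CT$ is an exact faithful functor to $P_{L^+L}(\Gr_L,\Fp)$. Use $\gamma$, $\kappa$ and $\kappa^L$ to identify both $H^L(\CT(\cF_1*\cF_2))$ and $H^L(\CT(\cF_1)*\CT(\cF_2))$ with $H(\cF_1)\otimes H(\cF_2)$. Then (\ref{square}) says that $H^L(\theta)$ is the identity. As $H^L$ is exact and faithful, $\theta$ is an isomorphism, and it is determined by (\ref{square}). For the unit objects, \ref{perverse} gives an isomorphism $\CT(\IC_0)\cong\IC_0^L$. We scale it so that its image under $H^L$ becomes the identity of $\Fp$ in the same way.

It remains to see that $\theta$ is natural in $\cF_1$ and $\cF_2$, and compatible with the associativity, commutativity and unit constraints. Each of these conditions is the commutativity of a diagram in $P_{L^+L}(\Gr_L,\Fp)$, so it can be checked after applying the faithful functor $H^L$. Under our identifications, all arrows built from $\theta$ and the unit isomorphism become identities. Two arrows remain, one coming from $G$ and one from $L$. Since $\gamma$ is natural and $(H,\kappa)$ and $(H^L,\kappa^L)$ are tensor functors, they become the same linear map. For naturality with respect to morphisms $g_1$, $g_2$ this map is $H(g_1)\otimes H(g_2)$, and in the other cases it is the corresponding constraint of $(\Vect_{\Fp},\otimes)$.

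Thus $(\CT,\theta)$ is a tensor functor, and (\ref{square}) says that $\gamma\colon H\to H^L\circ\CT$ is an isomorphism of tensor functors.
\end{proof}

\end{document}
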